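# Fluctuating blocks and full replica symmetry breaking in the generalized random energy model with integer energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derrida and Mottishaw showed that in several random energy models with one step of replica symmetry breaking, the blocks of the Parisi matrix must fluctuate and take complex sizes. They asked whether this can also happen with full replica symmetry breaking. We extend their formulas to any number of steps and answer the question for the generalized random energy model with integer energies. When the number of levels grows with the system size, we obtain all limiting overlap distributions from a flow on the circle. While some levels remain unfrozen, Ruelle's cascade is recovered exactly when certain phases are equidistributed, which is the case for most system sizes. Below the last freezing temperature, for the same sizes, the Ghirlanda–Guerra identities fail at every overlap.

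## 1. Introduction

Since Parisi's work on replica symmetry breaking (RSB) [1], mean field spin glasses have been described through the overlaps between replicas, that is, configurations drawn independently from the same Gibbs measure. Fix a threshold $q$ and put two replicas in the same cluster when their overlap is at least $q$. For a given sample, let $Y_{k_1,\dots,k_\ell}(q)$ be the probability that the first $k_1$ replicas lie in one cluster, the next $k_2$ in a second one, and so on. The theory predicts the sample averages [2]

$$\langle Y_k\rangle=\frac{\Gamma(k-\mu)}{\Gamma(k)\Gamma(1-\mu)},\qquad \langle Y_{k,k'}\rangle=\frac{\mu\,\Gamma(k-\mu)\Gamma(k'-\mu)}{\Gamma(k+k')\Gamma(1-\mu)^2},\tag{1}$$

where $\mu=\mu(q)$ is the size of the blocks of the Parisi matrix. The joint statistics at several thresholds are those of Ruelle's cascade [3], which is characterized by the Ghirlanda–Guerra identities [4,5]. These identities give $\langle Y_{2,1}\rangle=\langle Y_2\rangle\langle Y_{1,1}\rangle/2$ and $\langle Y_{2,2}\rangle=\langle Y_2\rangle\langle Y_{2,1}\rangle/3$. They therefore force

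$$\Delta(q)\equiv 3\langle Y_{1,1}\rangle\langle Y_{2,2}\rangle-2\langle Y_{2,1}\rangle^2\tag{2}$$

to vanish.

Derrida and Mottishaw [6,7] found that (1) has to be modified in a random energy model (REM) whose density of low energies is a sum of exponentials. For integer energies they obtained

$$\langle Y_k\rangle=\sum_{p\in\mathbb Z}W_p\,\frac{\Gamma(k-\mu_p)}{\Gamma(k)\Gamma(1-\mu_p)},\qquad \mu_p=\frac{\beta_c+2\pi ip}{\beta},\tag{3}$$

where $\beta_c$ is the inverse freezing temperature. The block size thus fluctuates among complex values.

All the models of [6] have one step of RSB. That paper leaves open the extension to several steps, for instance in the generalized random energy model (GREM) [8] with discrete energies, and asks whether the phenomenon exists with full RSB. Two earlier works come close to this question. Sasaki and Martin [9] argued that discrete energies on a tree can produce continuous RSB at zero temperature. In the Gaussian GREM, block fluctuations were found in [10], but only as a $1/N$ correction.

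Here we solve the GREM with integer energies, $2^N$ configurations and $K$ levels. The levels freeze one after another, at inverse temperatures filling an interval $[b_-,b_+]$. Our results are as follows.

* The block formulas of [6] extend to any number of steps, with nested fluctuating blocks (equation (16)).
* For integer energies, every joint probability of overlaps is a single integral (19), up to an explicit finite size error (9).
* When $K\to\infty$ with $K\ll N^{1/4}$, every limit has full RSB. The limits are all given by the flow (29), which is driven by the distribution of certain phases.
* For $b_-<\beta\le b_+$, the limit is Ruelle's cascade if and only if these phases are equidistributed. They are for most sizes. If they are locked instead, $\Delta(q)>0$ at almost every $q$ in the range of the overlaps.
* For $\beta>b_+$ and most sizes, $\Delta(q)>0$ at every $q\in(0,1)$. At low enough temperature this holds in every limit.

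Section 2 defines the model and states the precise limit we take. Section 3 treats general Poisson cascades and section 4 integer energies. The limit of infinitely many levels is taken in section 5, and its consequences are drawn in section 6. The two appendices control the dependence on the system size. No replica continuation is used in the proofs.

## 2. The GREM and its Poisson cascade

### 2.1 The model

The configurations are the leaves of a tree of depth $K$ in which each vertex has $2^L$ children, so that $N=KL$. The bonds of level $j$ join depths $j-1$ and $j$. All bonds carry independent integer energies, with distribution at level $j$

$$P_j(E)=\frac1{C_j}\exp\Big[-\frac{b_j^2E^2}{4L\log 2}\Big],\qquad E\in\mathbb Z.\tag{4}$$

The energy of a vertex is the sum along its path from the root. Two configurations have overlap $j/K$ if their last common ancestor is at depth $j$.

Level $j$ freezes at inverse temperature $b_j$. We take

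$$b_j=b\Big(\frac{j-1/2}{K}\Big)+O(1/L),\tag{5}$$

where $b(q)$ is $C^1$ on $[0,1]$, with $b>0$ and $b'>0$. The $O(1/L)$ term allows small adjustments of the variances. We write $b_-=b(0)$ and $b_+=b(1)$, fix $\beta>b_-$, and define $b_*=\min(\beta,b_+)=b(q_*)$. For continuous Gaussian energies, letting $N\to\infty$ and then $K\to\infty$ gives Ruelle's cascade with $\mu(q)=b(q)/\beta$ for $q<q_*$ [3,11,12].

Let $J\ge1$ be the number of levels with $b_j<\beta$, and set

$$\beta_j=b_j\ \ (j\le J),\qquad \beta_{J+1}=\beta,\qquad \gamma_j=\beta_{j+1}-\beta_j,\qquad \eta=\min_j|\beta-b_j|.\tag{6}$$

The constants $c,C$ depend only on $\beta$, on the data in (5) and on the number of replicas.

### 2.2 The Poisson cascade

A Poisson cascade of depth $J$ is specified by densities $\rho_1,\dots,\rho_J$. Independently for each vertex at depth $j-1$, the energies of the bonds to its children form a Poisson process of density $\rho_j$. Ruelle's cascade corresponds to $\rho_j\propto e^{\beta_jE}$.

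Completing the square in (4) gives

$$2^LP_j(E)=A_je^{b_jE}\exp\Big[-\frac{b_j^2(E-E_j^*)^2}{4L\log2}\Big],\qquad A_j=\frac{4^L}{C_j},\qquad E_j^*=-\frac{2L\log 2}{b_j}.\tag{7}$$

This leads to the *integer cascade*

$$\rho_j(E)=A_je^{\beta_jE}\sum_{m\in\mathbb Z}\delta(E-m)=\sum_{p\in\mathbb Z}A_je^{(\beta_j+2\pi ip)E},\qquad 1\le j\le J.\tag{8}$$

Two replicas at the same leaf of the cascade are given overlap $J/K$. We prove in Appendix A that *the averaged laws of the overlaps of $k$ replicas in the GREM and in the cascade (8) differ in total variation by at most $C\varepsilon$, where*

$$\varepsilon=\frac{K^3+\eta^{-2}+K\log^2L}{L}.\tag{9}$$

The full RSB limit is

$$K\to\infty,\qquad \varepsilon\to0.\tag{10}$$

For $\beta>b_+$ this just means $1\ll K\ll N^{1/4}$. For $\beta\le b_+$ it also requires that $\beta$ be much further than $L^{-1/2}$ from each $b_j$.

### 2.3 Bernstein functions

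A Bernstein function has the form $F(h)=a_0+a_1h+\int(1-e^{-hz})\Lambda(dz)$, with $a_0,a_1\ge0$ and $\Lambda$ a positive measure on $(0,\infty)$. This class is closed under composition and under finite pointwise limits. In such limits all derivatives converge locally uniformly on $(0,\infty)$ [13]. The derivatives alternate in sign, and $y^re^{-y}/r!\le1-e^{-y}$ gives

$$h^r|F^{(r)}(h)|\le r!\,F(h),\qquad r\ge1.\tag{11}$$

## 3. The general framework of a Poisson cascade

### 3.1 Arbitrary densities

Let $Z_j$ be the partition function of a subtree whose first bonds are at level $j$. Thus $Z=Z_1$ and $Z_{J+1}=1$. We assume $0<Z_j<\infty$ almost surely. As in [10], the functions $\psi_j(t)=-\log\langle e^{-tZ_j}\rangle$ obey

$$\psi_j(t)=\int\rho_j(E)dE\,\Big(1-e^{-\psi_{j+1}(te^{-\beta E})}\Big),\qquad \psi_{J+1}(t)=t.\tag{12}$$

The ancestors of $k$ labelled replicas form a finite tree $T$. We attach each replica as a child to its vertex at depth $J$, but do not count replicas as vertices. A vertex $v$ has depth $j(v)$ and $r_v$ children, written $c\in v$. Knowing the shape $T$ is the same as knowing all the overlaps. If $Y_T$ is the probability of this shape in a given sample, then for $n\le0$

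$$\langle Y_TZ^n\rangle=\frac1{\Gamma(k-n)}\int_0^\infty dt\;t^{-n-1}e^{-\psi_1(t)}\prod_{c\in\text{root}}I_c(t).\tag{13}$$

Here $I_c(t)=t$ for a replica, and for a vertex $v$ at depth $j\geq 1$

$$I_v(t)=\int\rho_j(E)dE\;e^{-\psi_{j+1}(te^{-\beta E})}\prod_{c\in v}I_c(te^{-\beta E}).\tag{14}$$

*Proof:* The quantity $Y_TZ^k$ is the sum, over all embeddings of $T$ in the cascade, of the product of the $k$ Boltzmann factors. Write $Z^{n-k}=\int_0^\infty t^{k-n-1}e^{-tZ}dt/\Gamma(k-n)$.

By the Mecke formula [14], an averaged sum over distinct points of a Poisson process equals an integral over their positions, with these points added to the process. Each added vertex $v$, of total energy $E_v$, brings an independent subtree. This subtree contributes $\exp[-\psi_{j(v)+1}(te^{-\beta E_v})]$ to the average of $e^{-tZ}$. The original cascade contributes $e^{-\psi_1(t)}$. Giving one factor $t$ to each replica yields (13) and (14). ∎

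### 3.2 Sums of exponentials and nested blocks

Suppose now that

$$\rho_j(E)=\sum_iA_{j,i}\,e^{\beta_{j,i}E}.\tag{15}$$

We allow the integer cascade (8), or finite sums with $A_{j,i}>0$ and $0<\beta_{j,i}<\beta_{j+1,i'}<\beta$ for all $i,i'$. In both cases, induction on (12) shows that $\psi_j$ is within constant factors of a finite sum of powers $t^{\mathrm{Re}\,\beta_{j,i}/\beta}$. Hence $Z_j$ is finite and has all its negative moments.

Let each non-root vertex $v$ choose a term $i$ of its level, and put $\mu_v=\beta_{j(v),i}/\beta$ and $B_v=A_{j(v),i}/\beta$. Give the root $\mu=n$ and $B=1$, and give each replica $\mu=1$. With $s_v=\sum_{c\in v}\mu_c$, one has

$$\langle Y_TZ^n\rangle=\frac1{\Gamma(k-n)}\sum_{\text{choices}}\ \prod_{v\in T}B_v\,\Gamma(s_v-\mu_v)\,\big\langle Z_{j(v)+1}^{\,\mu_v-s_v}\big\rangle.\tag{16}$$

*Proof:* We go from the replicas up to the root. By induction, $\prod_cI_c(t)$ is a sum of multiples of powers $t^s$. With $\tau=te^{-\beta E}$, one such power and one exponential contribute to (14)

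$$\int dE\,Ae^{\beta\mu E}\,\tau^s\langle e^{-\tau Z_{j+1}}\rangle=\frac A\beta\,t^\mu\,\Gamma(s-\mu)\,\langle Z_{j+1}^{\mu-s}\rangle .$$

The integral converges since $\mathrm{Re}\,s>\mathrm{Re}\,\mu$. The last integral, in (13), has the same form.

For (8), the expansion in $p$ is Poisson summation of a smooth function decaying exponentially at both ends. The multiple sum converges absolutely. Indeed, the integers $p_v$ are determined by the imaginary parts of the $s_v-\mu_v$, the Gamma functions decay exponentially in these imaginary parts, and the moments stay bounded. ∎

For $J=1$, (16) reduces to the formulas for $Y_k$ and $Y_{k,k'}$ in section 4 of [6].

To interpret it, take an $n\times n$ Parisi matrix with nested blocks of unequal sizes, and draw $k$ distinct indices. The probability that they realize $T$ in a specified set of blocks is

$$\frac{\Gamma(-n)}{\Gamma(k-n)}\prod_{j(v)=J}\frac{\Gamma(r_v-\mu_v)}{\Gamma(-\mu_v)} .$$

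Each term of (16) has exactly this dependence on the occupation numbers $r_v$ at depth $J$. The remaining factor plays the role of the mean number of nested sets of blocks with sizes $\mu_v$. Block sizes therefore fluctuate at every level.

## 4. Integer energies and their consequences

### 4.1 A single integral for all the overlaps

For the densities (8), define the Bernstein functions

$$\Phi_j(h)=A_j\sum_{m\in\mathbb Z}e^{\beta_jm}\Big(1-\exp\big[-he^{-\beta_{j+1}m}\big]\Big).\tag{17}$$

Shifting $m$ by one in (12) gives the first relation below. Inserting that relation for $\psi_{j+1}$ in (12) gives the second:

$$\psi_j(te^\beta)=e^{\beta_j}\psi_j(t),\qquad \psi_j=\Phi_j\circ\psi_{j+1}.\tag{18}$$

Put also $\psi_0=1-e^{-\psi_1}$. Then $\psi_j$ is a Bernstein function of $\psi_l$ whenever $j<l$.

Choose depths $0=j_0<j_1<\dots<j_d<j_{d+1}=J+1$. Let $T$ now record only the root, the ancestors at depths $j_1,\dots,j_d$, and the replicas. Then

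$$\langle Y_T\rangle=\frac1{\Gamma(k)}\int_0^\infty dt\;t^{k-1}\prod_{a=0}^{d}\ \prod_{j(v)=j_a}\left|\frac{d^{\,r_v}\psi_{j_a}}{d\psi_{j_{a+1}}^{\,r_v}}\right|.\tag{19}$$

*Proof:* First keep all the depths. Shifting $m$ in (14) shows that $I_c(te^{-\beta m})=e^{-\beta_{j+1}m}I_c(t)$ for each child $c$ of a vertex at depth $j$. The children therefore come out of the sum over $m$:

$$I_v(t)=\big|\Phi_j^{(r_v)}(\psi_{j+1}(t))\big|\prod_{c\in v}I_c(t).$$

The factor $e^{-\psi_1}$ of the root equals $|d^r\psi_0/d\psi_1^r|$ for every $r\ge1$. This proves (19) when no depth is omitted.

To omit a depth, one sums, for each vertex just above it, over the ways of grouping its grandchildren into children. This sum is Faà di Bruno's formula for the derivative of a composition, and all its terms have the same sign. ∎

The same proof applies to Ruelle's cascade, where $\psi_j\propto t^{\beta_j/\beta}$. In that case the description by composed subordinators is due to Bertoin and Le Gall [15]. For $J=1$, (19) is the Poisson–Kingman formula [16]. What matters here is that integer shifts are enough to preserve the composition rule.

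### 4.2 Block sizes and a test with four replicas

For a single depth $j$, corresponding to $q=j/K$, (19) becomes

$$\langle Y_{k_1,\dots,k_\ell}\rangle=\frac1{\Gamma(k)}\int_0^\infty dt\;t^{k-1}\left|\frac{d^\ell\psi_0}{d\psi_j^\ell}\right|\prod_{i=1}^\ell\big|\psi_j^{(k_i)}(t)\big|,\qquad k=\sum_ik_i .\tag{20}$$

By (18), $t^{-\beta_j/\beta}\psi_j$ is a smooth periodic function of $\log t$. So $\psi_j=\sum_p\alpha_pt^{\mu_p}$ with rapidly decaying coefficients, and (3) holds at every depth with

$$\mu_p=\frac{\beta_j+2\pi ip}{\beta},\qquad W_p=\alpha_p\mu_p\int_0^\infty dt\;t^{\mu_p-1}\frac{d\psi_0}{d\psi_j}.\tag{21}$$

The integral converges because $\psi_j\,d\psi_0/d\psi_j\le\psi_1e^{-\psi_1}$.

Since the $W_p$ are complex, it is hard to read from them whether (1) really fails. The combination (2) decides this:

$$\Delta\ge0,\quad\text{with equality if and only if }\ \psi_j(t)=\text{const}\times t^{\beta_j/\beta}.\tag{22}$$

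*Proof:* Let $R(t)=-t\psi_j''/\psi_j'$ and $m(dt)=t\,\psi_j'(t)^2\,|d^2\psi_0/d\psi_j^2|\,dt$. By (20),

$$\langle Y_{1,1}\rangle=\int dm,\qquad 2\langle Y_{2,1}\rangle=\int R\,dm,\qquad 6\langle Y_{2,2}\rangle=\int R^2dm .$$

Hence $2\Delta=\int dm\int R^2dm-(\int R\,dm)^2\ge0$ by the Cauchy–Schwarz inequality.

The density of $m$ is positive everywhere, since a bounded non-constant Bernstein function has a strictly negative second derivative. So $\Delta=0$ exactly when $R$ is constant. In view of (18), this means that $\psi_j$ is the stated power. ∎

*Remark:* For finite $J$, one has $\Delta>0$ at every depth and for all amplitudes $A_j$. Suppose instead that $F(\psi_J(t))=ct^\mu$, where $F=\Phi_j\circ\dots\circ\Phi_{J-1}$. The function $F$ is analytic in the open right half-plane, and the identity extends by continuity to $t=iy$ with $y>0$, where

$$\mathrm{Re}\,\psi_J(iy)=A_J\sum_me^{\beta_Jm}\big(1-\cos(ye^{-\beta m})\big)>0 .$$

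The curve $y\mapsto\psi_J(iy)$ is injective, so it passes through a point where $F'\ne0$. Near that point it is smooth, by local inversion of $F$. However, the terms $m\ge0$ above sum to a smooth function, while the terms $m<0$ form a Weierstrass series. Hardy [17] proved that $\sum_{n\ge 0}a^n\cos(\lambda^ny)$ is nowhere differentiable if $0<a<1$ and $a\lambda\ge1$. Here $a\lambda=e^{\beta-\beta_J}>1$, a contradiction.

## 5. The limit of full replica symmetry breaking

### 5.1 Maps of the circle

Put $t=e^{\beta x}$ and $\psi_j(t)=e^{\beta_ju_j(x)}$ for $j\ge1$. By (18), $u_j(x+1)=u_j(x)+1$, and $u_{J+1}(x)=x$. Poisson summation in (17) gives

$$\Phi_j(h)=-\frac{A_j}{\beta_{j+1}}\sum_p\Gamma(-z_p)h^{z_p},\qquad z_p=\frac{\beta_j+2\pi ip}{\beta_{j+1}} .$$

The recursion (18) therefore reads

$$u_j=\theta_j+g_{\beta_j,\beta_{j+1}}(u_{j+1}),\tag{23}$$

where

$$g_{b,b'}(u)=u+\frac1b\log\Big[1+\sum_{p\ne0}\frac{\Gamma(-(b+2\pi ip)/b')}{\Gamma(-b/b')}e^{2\pi ipu}\Big],\tag{24}$$

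$$\theta_j=\frac1{\beta_j}\log\frac{A_j\,\Gamma(1-\beta_j/\beta_{j+1})}{\beta_j}.\tag{25}$$

The map $g_{b,b'}$ is increasing and commutes with integer translations. The bracket in (24) has mean one, so the map has a fixed point and $|g_{b,b'}(u)-u|\le1$. For $b<b'$ it is not a translation, because $\Gamma$ has no zeros.

When $\gamma=b'-b$ is small, $1/\Gamma(-b/b')=-\gamma/b+O(\gamma^2)$. The other Gamma functions stay away from their poles and decay exponentially in $|p|$. Thus

$$g_{b,b+\gamma}(u)=u+\gamma V(b,u)+O(\gamma^2),\qquad V(b,u)=-\frac1{b^2}\sum_{p\ne0}\Gamma\Big(-1-\frac{2\pi ip}b\Big)e^{2\pi ipu},\tag{26}$$

and $g'_{b,b+\gamma}=1+O(\gamma)$. Both estimates are uniform in $u$ and in $b$ on compact subsets of $(0,\infty)$. We set $g_{b,b}(u)=u$.

Define the *phases* $\Theta_j=\theta_j+\dots+\theta_J$ and the functions $w_j=u_j-\Theta_j$. For $j<J$ the gaps $\gamma_j$ are of order $1/K$, and

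$$w_j=w_{j+1}+\gamma_jV(\beta_j,w_{j+1}+\Theta_{j+1})+O(K^{-2}).\tag{27}$$

The starting point $w_J=g_{\beta_J,\beta}$ converges to $g\equiv g_{b_*,\beta}$. Each step multiplies $w_j'$ by $1+O(\gamma_j)$. Hence $D^{-1}\le w_j'/w_J'\le D$, with $D$ independent of $\beta$.

### 5.2 All the limits

By compactness, any sequence satisfying (10) has a subsequence with the following two properties. First, $\Theta_1$ converges modulo 1 to some $\Theta$. Second, there is a measurable family $\nu_b$ of probability measures on $\mathbb R/\mathbb Z$ such that

$$\sum_{j<J}\gamma_j\,\chi(\beta_j,\Theta_{j+1})\to\int_{b_-}^{b_*}db\int\nu_b(d\theta)\,\chi(b,\theta)\tag{28}$$

for every continuous $\chi$ of period 1 in $\theta$. Conversely, every pair $(\nu,\Theta)$ is reached by a suitable choice of the $O(1/L)$ terms in (5), as shown in Appendix B.

Put $\hat\nu_b(p)=\int e^{2\pi ip\theta}\nu_b(d\theta)$, and let $w(b,x)$ solve, for $b_-\le b\le b_*$,

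$$\frac{\partial w}{\partial b}=\frac1{b^2}\sum_{p\ne0}\hat\nu_b(p)\,\Gamma\Big(-1-\frac{2\pi ip}b\Big)e^{2\pi ipw},\qquad w(b_*,x)=g(x).\tag{29}$$

*Along such a subsequence, the joint law of the overlaps of the GREM converges. For thresholds $0<q_1<\dots<q_d<q_*$, the limit of $\langle Y_T\rangle$ is (19) with $\psi_{j_{d+1}}=t=e^{\beta x}$ and*

$$\psi_{j_a}\to\Psi_{q_a}(t)=e^{b(q_a)\,w(b(q_a),x)},\qquad \psi_0\to1-\exp\Big[-e^{b_-(\Theta+w(b_-,x))}\Big].\tag{30}$$

*Proof:* By (9) it suffices to treat the cascade, with $j_a=\lceil q_aK\rceil$. Summing (27) gives

$$w_j=w_J+\sum_{i=j}^{J-1}\gamma_iV(\beta_i,w_{i+1}+\Theta_{i+1})+O(1/K).$$

Interpolate linearly between the $\beta_j$. The resulting functions of $(b,x)$ are uniformly Lipschitz, so they have uniform subsequential limits. By (28), any such limit solves the integral form of (29). The solution is unique because the right side of (29) is Lipschitz in $w$. Thus the $w_j$ converge to $w$, and $D^{-1}g'\le\partial_xw\le Dg'$.

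The integrand of (19) is unchanged when any $\psi_{j_a}$ with $1\le a\le d$ is multiplied by a constant, $\psi_0$ being kept fixed. We may therefore replace $\psi_j$ by $e^{\beta_jw_j}$. We may also reduce $\Theta_1$ modulo 1, since adding an integer to $\theta_1$ shifts all the energies by the same integer. The Bernstein functions in (19) then converge pointwise to those defined by (30), and their derivatives converge locally uniformly.

Finally, apply (11) from the replicas up to the root, using Faà di Bruno's formula at the root. This bounds the integrand by

$$Ct^{-1}(\psi_1+\psi_1^k)e^{-\psi_1}.$$

Here $\psi_1$ is within constant factors of $t^{\beta_1/\beta}$, so dominated convergence applies. As the overlaps of the cascade lie in $[0,J/K]$ and $J/K\to q_*$, these probabilities determine the limit law. ∎

The arguments of section 4.2 apply unchanged to (30). In particular (3) holds with $\mu_p=(b(q)+2\pi ip)/\beta$, and

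$$\Delta(q)=0\iff w(b(q),x)-x\ \text{ does not depend on }x.\tag{31}$$

### 5.3 Every limit has full RSB

*The limiting distribution of the overlap has a density bounded above and below on $(0,q_*)$. It has an atom at $q_*$ if and only if $\beta>b_+$.*

*Proof:* By (19), for $1\le j\le J$ the probability that two replicas have overlap $j/K$ is

$$\int d\psi_0(t)\ \frac{h\,|\Phi_j''(h)|}{\Phi_j'(h)}\bigg|_{h=\psi_{j+1}(t)}\ \frac{t\psi_{j+1}'(t)}{\psi_{j+1}(t)},$$

where $\int d\psi_0=1$. The second ratio equals $\beta_{j+1}u'_{j+1}/\beta$, which is bounded above and below. By (17), the first ratio equals

$$\frac{\sum_ye^{\gamma_jy}\,e^{\beta_{j+1}y}\exp[-e^{\beta_{j+1}y}]}{\sum_ye^{\gamma_jy}\exp[-e^{\beta_{j+1}y}]},\qquad y\in u_{j+1}+\mathbb Z .$$

The numerator is of order 1 and the denominator of order $1/\gamma_j$. The probability thus lies between $c\gamma_j$ and $C\gamma_j$. It remains to note that $\gamma_j$ is of order $1/K$ for $j<J$, while $\gamma_J\to\beta-b_*$. ∎

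## 6. When do the blocks fluctuate?

We call the phases *equidistributed* if $\nu_b$ is uniform for almost every $b$. The right side of (29) then vanishes, and $w(b,x)=g(x)$.

This is the typical situation. Omit the $O(1/L)$ term in (5), and let $L$ range over $[L_0,2L_0]$, with (10) holding at $L_0$. Appendix B shows that the phases are equidistributed once a vanishing fraction of these $L$ is discarded. It also shows that $\Theta_1$ becomes uniformly distributed as $L$ varies.

### 6.1 Down to the last freezing temperature

*For $b_-<\beta\le b_+$, the following are equivalent:*

1. *the phases are equidistributed;*
2. *the limit is Ruelle's cascade with $\mu(q)=b(q)/\beta$;*
3. *$\Delta(q)=0$ for all $q\in(0,q_*)$.*

*Moreover, at any $\beta>b_-$, one has $\Delta(q)>0$ for almost every $q$ such that $\nu_{b(q)}$ is not uniform.*

*Proof:* For $\beta\le b_+$ we have $g(x)=x$. If the phases are equidistributed, (30) gives $\Psi_q=t^{b(q)/\beta}$ and $\psi_0=1-\exp[-ct^{b_-/\beta}]$. These are the functions of Ruelle's cascade, so 1 implies 2. By (1), 2 implies 3. That 3 implies 1 follows from the last assertion, which we now prove.

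Let $S$ be the set of $b$ for which $w(b,x)-x$ is constant in $x$. For each rational $x$, the function $b\mapsto w(b,x)-w(b,0)-x$ is Lipschitz and vanishes on $S$. Its derivative therefore vanishes almost everywhere on $S$.

So for almost every $b\in S$, the right side of (29) takes the same value at all the points $w(b,0)+x$ with $x$ rational. By continuity it is constant in $w$. Since $\Gamma$ has no zeros, $\hat\nu_b(p)=0$ for all $p\ne0$, and $\nu_b$ is uniform. We conclude by (31). ∎

For example, if all the $\Theta_j$ are integers, the Ghirlanda–Guerra identities fail at almost every $q<q_*$. The mechanism is visible in (27). Each level contributes a periodic term of size $1/K$, and these terms add up to a finite effect only if their phases are coherent.

### 6.2 Below the last freezing temperature

*For $\beta>b_+$ and equidistributed phases, $\Delta(q)>0$ for every $q\in(0,1)$. There is also a $\beta_0$ such that, for $\beta>\beta_0$, this holds whatever the phases.*

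*Proof:* For $\beta>b_+$ the map $g$ is not a translation. The first claim follows from $w=g$ and (31).

For the second, write $g'=(\beta/b_+)\,t\psi'/\psi$, where

$$\psi(t)=\sum_me^{b_+m}\big(1-\exp[-te^{-\beta m}]\big).$$

Take $\beta\ge b_++1$ and $|x|\le\frac12$. The term $m=-1$ gives $\psi\ge c$. In $t\psi'$, use $ye^{-y}\le\min(y,2/y)$. The term $m=0$ is at most $2e^{-\beta|x|}$, and the other terms sum to at most $Ce^{-\beta/2}$. With constants independent of $\beta$, we obtain

$$g'(x)\le C\beta e^{-\beta|x|},\qquad |x|\le\tfrac12 .\tag{32}$$

For large $\beta$ this gives $\partial_xw(b,\frac12)\le Dg'(\frac12)<1$ for all $b$. So $w(b,x)-x$ is never constant in $x$. ∎

For typical sizes there is thus a transition at $\beta=b_+$. The Ghirlanda–Guerra identities hold up to this value and fail at every overlap beyond it.

### 6.3 The Parisi function

Let a bar denote the limit of the average over $L\in[L_0,2L_0]$. With $b=b(q)$, $t=e^{\beta x}$ and $\Psi_q=e^{b\,g(x)}$, one has for $0<q<q_*$

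$$\overline{\langle Y_{k_1,\dots,k_\ell}(q)\rangle}=\frac{\beta\,\Gamma(\ell)}{b\,\Gamma(k)}\int_0^1dx\prod_{i=1}^\ell\frac{t^{k_i}|\Psi_q^{(k_i)}(t)|}{\Psi_q(t)}.\tag{33}$$

*Proof:* The limit (30) is continuous in $\Theta$, so we may average (20) over a uniform $\Theta$. Its integrand is $\beta\,dx/\Gamma(k)$ times two factors. One is the product in (33), which has period 1 in $x$. The other is $h^\ell|F^{(\ell)}(h)|$, where $F(h)=1-\exp[-h^{b_-/b}]$ and $h=e^{b(\Theta+g(x))}$.

Summing over integer translates of $x$ and integrating over $\Theta$ turns the second factor into $b^{-1}\int_0^\infty h^{\ell-1}|F^{(\ell)}(h)|dh$. This equals $\Gamma(\ell)/b$, because $1-F$ is the Laplace transform of a positive random variable. ∎

In particular, the probability that the overlap is less than $q$ is

$$\overline{\langle Y_{1,1}(q)\rangle}=\kappa\,\frac{b(q)}\beta,\qquad \kappa=\int_0^1g'(x)^2dx .\tag{34}$$

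As $\int_0^1g'=1$, we have $\kappa=1$ for $\beta\le b_+$ and $\kappa>1$ for $\beta>b_+$. Below the last freezing temperature, discreteness multiplies the Gaussian result by the same factor at every $q$.

*Remark:* Let $\beta\to\infty$ at fixed $t$. Then $t\psi'/\psi\to\lambda te^{-t}/(1-\lambda e^{-t})$, with $\lambda=1-e^{-b_+}$. By (32) we may pass to the limit in $\kappa/\beta=b_+^{-2}\int(t\psi'/\psi)^2dt/t$, where $|\log t|\le\beta/2$. This gives

$$\lim_{\beta\to\infty}\overline{\langle Y_{1,1}(q)\rangle}=\frac{b(q)}{b_+^2}\sum_{r\ge2}\frac{r-1}{r^2}\lambda^r=\frac{b(q)}{b_+}\Big(1-\frac{\mathrm{Li}_2(\lambda)}{b_+}\Big).\tag{35}$$

Full RSB therefore survives as the temperature goes to zero, in line with the argument of [9]. At $q\to1$, (35) agrees with the mean inverse degeneracy $\mathrm{Li}_2(\lambda)/b_+$ of the discrete REM found there.

## 7. Conclusion

The fluctuating blocks of [6] are not special to one step of RSB. They extend to nested blocks (16), and they persist in the thermodynamic limit of a model whose overlaps fill an interval. They are then present at every overlap when the last level is strictly frozen and the size is typical. At higher temperatures they require coherent phases.

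Two limitations remain. Our comparison with the cascade needs $K\ll N^{1/4}$, and we do not know whether this range is optimal. The proofs also rely on the tree structure, so they do not cover the binary perceptron, diluted spin glasses or K-SAT, which are also proposed in [6]. For such models, the combination (2) gives a test that involves only four replicas.

## Appendix A: Derivation of the bound (9)

We may assume that $\varepsilon$ is small, since otherwise there is nothing to prove. Poisson summation gives, uniformly in real $s$,

$$C_j=\frac{\sqrt{4\pi L\log2}}{b_j}\big(1+O(e^{-cL})\big),\qquad \langle e^{-sE}\rangle=2^{Ls^2/b_j^2}\big(1+O(e^{-cL})\big).\tag{36}$$

We use the following observation twice. If bonds are deleted from a tree, replicas conditioned to avoid them follow the Gibbs measure of the remaining tree. The law of $k$ replicas therefore changes in total variation by at most $k$ times the probability that one replica uses a deleted bond.

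### A.1 The unfrozen levels

Suppose $J<K$, and put $a=\min(2,b_{J+1}/\beta)$. For a bond of level $j>J$, let $X=e^{-\beta E}/\langle e^{-\beta E}\rangle$. By (36),

$$2^{L(1-a)}\langle X^a\rangle\le2\cdot2^{-L(a-1)(1-a\beta^2/b_j^2)}\le\omega\equiv2e^{-c\eta^2L}.$$

Let $\xi_j$ be the GREM partition function of levels $j,\dots,K$ divided by its mean, with $\xi_{K+1}=1$. It is a sum of $2^L$ independent terms $y_c$, each distributed as $2^{-L}X\xi_{j+1}$.

The von Bahr–Esseen inequality [18] states that $\langle|\sum U_c|^a\rangle\le2\sum\langle|U_c|^a\rangle$ for independent centred variables and $1\le a\le2$. It gives

$$\langle|\xi_j-1|^a\rangle\le8\omega\langle\xi_{j+1}^a\rangle.$$

As $32\omega\le1$, induction yields $\langle\xi_j^a\rangle\le4$ and $\langle|\xi_j-1|\rangle\le(32\omega)^{1/2}$.

Let $G_v$ be the Gibbs weights of the tree cut at depth $J$. The true weights of its leaves are proportional to $G_v\xi_v$, where the $\xi_v$ are copies of $\xi_{J+1}$ independent of the $G_v$. The $\ell^1$ distance between the two sets of normalized weights is at most $2\sum_vG_v|\xi_v-1|$, whose mean is $O(\omega^{1/2})$.

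Two replicas below the same $v$ choose the same child with probability

$$\sum_c(y_c/\xi_v)^2\le\mathbf 1_{\xi_v<1/2}+4\sum_cy_c^a ,$$

whose mean is also $O(\omega^{1/2})$. So we may cut the tree at depth $J$, at a cost $C\omega^{1/2}\le C/(\eta^2L)$.

### A.2 Poisson numbers of children

Give each vertex $\max(M_v,2^L)$ children, where the $M_v$ are independent Poisson variables of mean $2^L$. At each vertex, mark $|M_v-2^L|$ of the outgoing bonds uniformly at random. Deleting the marked bonds where $M_v>2^L$ gives the regular tree. Deleting them where $M_v<2^L$ gives the Poisson cascade with intensities (7).

A given vertex has $|M_v-2^L|>2^{3L/4}$ with probability at most $2\exp[-2^{L/2}/4]$. A union bound, level by level, shows that no vertex does so, except with probability $2^{(L+1)K+2}\exp[-2^{L/2}/4]$.

Otherwise, since the marks are independent of the energies, a replica uses a marked bond with probability at most $K2^{-L/4}$. Both errors are $O(\varepsilon)$.

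### A.3 Removing the Gaussian factor

The cascade with intensities (7) is obtained from (8) by deleting bonds independently. A bond of level $j$ and energy $E$ is deleted with probability at most $C(E-E_j^*)^2/L$. We need the mean of this bound along the path of one replica in the cascade (8).

Let $E_j$ be the total energy of its ancestor at depth $j$, with $E_0=0$. For $k=1$ and $n=0$, the derivation of (13) gives a joint probability law for $t=e^{\beta x}$ and the $E_j$:

$$dt\;e^{-\psi_1(t)}\prod_{j=1}^JA_j\,e^{-\gamma_jE_j}\exp\Big[-e^{\beta_{j+1}(u_{j+1}(x)-E_j)}\Big].$$

Put $y_j=u_{j+1}(x)-E_j$. The marginal law of $t$ is $d\psi_0$. So $e^{\beta_1y_0}=\psi_1(t)$ is exponential of mean one, and $\langle y_0^2\rangle\le C$.

Given $x$, each $y_j$ with $j\ge1$ has weights proportional to $e^{\gamma_jy}\exp[-e^{\beta_{j+1}y}]$ on a translate of $\mathbb Z$. These weights sum to at least $c/\gamma_j$, and their second moment is at most $C/\gamma_j^3$. Hence $\langle y_j^2\rangle\le C\gamma_j^{-2}$.

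By (23), $u_j-u_{j+1}=\theta_j+O(1)$. By (7), (25) and (36), $\theta_j=-E_j^*+O(\log L)$, because $1/\gamma_j\le CL$. Therefore

$$E_j-E_{j-1}-E_j^*=y_{j-1}-y_j+O(\log L).$$

The probability that the replica uses a deleted bond is at most

$$\frac CL\sum_{j\le J}\big(\gamma_j^{-2}+\log^2L\big)\le C\varepsilon,$$

since $\gamma_j\ge c/K$ for $j<J$ and $\gamma_J\ge\eta$. Together with A.1 and A.2, this proves the bound. ∎

## Appendix B: The phases

From (7), (25) and (36),

$$\theta_j=\frac1{\beta_j}\Big[2L\log2-\tfrac12\log L+\log\frac{\Gamma(1-\beta_j/\beta_{j+1})}{\sqrt{4\pi\log2}}\Big]+O(e^{-cL}).\tag{37}$$

### B.1 Most sizes give equidistributed phases

Let the $b_j$ be independent of $L$. For $1\le j<l\le J+1$, with $\Theta_{J+1}=0$, (37) gives

$$\Theta_j-\Theta_l=S\,\big(2L\log2-\tfrac12\log L\big)+\text{const}+O(Ke^{-cL}),\qquad S=\sum_{i=j}^{l-1}\frac1{\beta_i}.$$

The constant does not depend on $L$, and $S$ is of order $l-j$.

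We use van der Corput's second derivative test [19]. If $\lambda\le|f''|\le4\lambda$ on $[L_0,2L_0]$, then

$$\Big|\sum_Le^{2\pi if(L)}\Big|\le C\big(L_0\lambda^{1/2}+\lambda^{-1/2}\big).$$

For a fixed integer $p\ne0$, apply it to $f(L)=pS(2L\log2-\frac12\log L)$, with $\lambda=|p|S/(8L_0^2)$. Since $S\le CK\le CL_0$, we obtain

$$\big|\mathrm{Av}_L\,e^{2\pi ip(\Theta_j-\Theta_l)}\big|\le C_p\,(l-j)^{-1/2}.\tag{38}$$

The estimate comes from the $\log L$ term, so no arithmetic condition on the $b_j$ is needed. For any continuous function $\phi$, it follows that

$$\mathrm{Av}_L\Big|\sum_{j<J}\gamma_j\,\phi(\beta_j)\,e^{2\pi ip\Theta_{j+1}}\Big|^2\le\frac C{K^2}\Big(K+\sum_{j\ne l}|j-l|^{-1/2}\Big)\le CK^{-1/2}.$$

These test functions, together with those for $p=0$, span a dense set. So (28) holds with $\nu_b$ uniform, in probability with respect to $L$. Taking $j=1$ and $l=J+1$ in (38) shows, by Weyl's criterion, that $\Theta_1$ becomes uniform modulo 1.

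### B.2 Every distribution of phases occurs

Fix $(\nu,\Theta)$. For $1\le j<J$, draw $\Theta_{j+1}$ independently from the average of $\nu_b$ over $[\beta_j,\beta_{j+1}]$, and set $\Theta_1=\Theta$. The variance of the sum in (28) is $O(1/K)$, so (28) holds in probability. Hence it holds for some deterministic choice of phases. This choice prescribes each $\theta_j$ modulo 1.

The quantity $\theta_j$ is a continuous function of $\beta_j$ and $\beta_{j+1}$ alone. Under (10) we have $1/\gamma_j=o(L)$. By (37), changing $\beta_j$ by $s/L$, with $s$ bounded, changes $\theta_j$ by $-2s\log2/\beta_j^2+o(1)$. A change of order $1/L$ therefore covers a whole period.

Adjusting $\beta_J,\beta_{J-1},\dots,\beta_1$ in this order gives the prescribed phases. These adjustments preserve $J$ and the condition (10), since $\eta\gg L^{-1/2}$. ∎
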